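\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Var}{Var}
\newcommand{\BDC}{\textup{BDC}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{An Improved Upper Bound on the Capacity of the Binary Deletion Channel at High Deletion Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{binary deletion channel} $\BDC_d$ drops every transmitted bit independently with probability $d$. As $d\to1$, its capacity behaves like $\gamma(1-d)$ for an unknown constant $\gamma$.

Rubinstein and Con proved that $\gamma\le0.3745$, and a series of works has lowered this to $0.2218$, a bound due to Papailiopoulos. These bounds come from a computation at one deletion probability, extended to larger ones by the monotonicity of $\cC(\BDC_d)/(1-d)$.

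In this paper, we give a stronger way to make this extension. Starting from Papailiopoulos's bound at $d=0.7$, it yields $\gamma<0.214$, and an explicit bound that improves on the best known one for every $d\ge0.986$. We also determine the order of the next term: $\cC(\BDC_d)=\gamma(1-d)+\Theta((1-d)^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{binary deletion channel} (BDC) with deletion probability $d$ removes each bit of its input independently with probability $d$. The receiver gets the remaining bits in order, and is not told where they came from. This is the basic model of a loss of synchronization, and its capacity is still unknown; see~\cite{CR21} for a survey.

We study the regime in which almost all the bits are deleted. The natural quantity there is the capacity per received bit. Dalai~\cite{Dal11} proved that the limit
\[
\gamma=\lim_{d\to1}\frac{\cC(\BDC_d)}{1-d}
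\]
exists, and Rahmati and Duman~\cite{RD15} proved that the ratio is nonincreasing in $d$. We ask how large $\gamma$ is, and how quickly the ratio approaches it.

\subsection{Previous Work}

\paragraph{Lower bounds}
Mitzenmacher and Drinea~\cite{MD06} introduced the Poisson repeat channel, which replaces each bit by a Poisson number of copies, and used it to prove $\gamma\ge0.1185$. Rubinstein and Con~\cite{RC23} raised this to $0.1221$. More recent lower bounds on the capacity appear in~\cite{Pap26,AD26}. Aghajan and Duman~\cite{AD26} also show that the normalized capacity of the Poisson repeat channel tends to $\gamma$ as its parameter tends to $0$.

\paragraph{Upper bounds}
Building on the auxiliary channels of Fertonani and Duman~\cite{FD10}, Rubinstein and Con~\cite{RC23} proved that $\cC(\BDC_d)\le0.3745(1-d)$ for $d\ge0.68$. The coefficient was then reduced by Pinto and Ribeiro~\cite{PR26}, Soysal~\cite{Soy26} and Papailiopoulos~\cite{Pap26} (see Table~\ref{tab:bounds}). The best bound we know of follows by monotonicity from the following computer-assisted result.

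\begin{theorem}[{\cite[Section 2, table of representative values]{Pap26}}]\label{thm:pap}
$\cC(\BDC_{0.7})\le0.066529623$ bits.
\end{theorem}

\subsection{Our results}

Our first result lowers the coefficient in the high deletion probability regime.

\begin{theorem}\label{thm:upper}
It holds that $\gamma<0.214$. Moreover, for any $d\ge0.98$,
\[
\cC(\BDC_d)\le\bigl(0.214+0.52(1-d)\bigr)\cdot(1-d)\;.
\]
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{||l|c|c||}
\hline
Source & Upper bound on $\cC(\BDC_d)/(1-d)$ & Range\\\hline
Rubinstein and Con~\cite{RC23} & $0.3745$ & $d\ge0.68$\\
Pinto and Ribeiro~\cite{PR26} & $0.3578$ & $d\ge0.64$\\
Soysal~\cite{Soy26} & $0.25$ & $d\ge0.65$\\
Papailiopoulos~\cite{Pap26} & $0.2218$ & $d\ge0.7$\\\hline
Theorem~\ref{thm:upper} & $\mathbf{0.2192}$ & $d\ge0.99$\\
 & $\mathbf{0.2146}$ & $d\ge0.999$\\
 & $\mathbf{0.214}$ & $d\to1$\\\hline
\end{tabular}
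\caption{Upper bounds in bits per received bit.}\label{tab:bounds}
\end{table}

Monotonicity is proved by simulating a noisier deletion channel with a less noisy one whose output is just as long. We use a shorter output. When $d$ is close to $1$, we generate about $7\%$ of the received symbols as random duplicates of the output of $\BDC_{0.7}$. The duplicates cannot be made independent of the message, because a very short input run is rarely sampled twice. The main work is to show that, for every input, they carry less information than the symbols they replace.

Our second result gives the exact order of convergence to $\gamma$.

\begin{theorem}\label{thm:second}
For $d\ge0.98$ and $\lambda=\ln(1/d)$,
\[
\gamma\lambda-O\bigl(\lambda^3\log(1/\lambda)\bigr)\le\cC(\BDC_d)\le\gamma\lambda+0.4\lambda^2\;.
\]
In particular, $\cC(\BDC_d)=\gamma(1-d)+\Theta((1-d)^2)$ as $d\to1$, and $\cC(\BDC_d)>\gamma(1-d)$ for every $d<1$.
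\end{theorem}

Thus even the exact capacity at a fixed $d<1$, extended by monotonicity, would overestimate $\gamma$. Theorem~\ref{thm:second} is a quantitative form of the limit theorem of~\cite{AD26}.

We do not determine $\gamma$, and a large gap to the lower bounds remains. We also obtain no better upper bound for $d\le0.985$. Theorem~\ref{thm:upper} uses Theorem~\ref{thm:pap} as a black box, and we have not repeated that computation. The rest of its proof can be checked with a calculator. Theorem~\ref{thm:second} does not use Theorem~\ref{thm:pap}.

Two of our ingredients come from earlier work. The first is to compare channels by adding a random repetition stage before or after them~\cite{MD06,CR19,AD26}. The second is to bound information by the divergence from an auxiliary output law~\cite{DMP07,Che19}. In our comparison the preprocessing depends on the input, and we pay for the inexactness of the repetition stage with such a divergence.

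\subsection{Organization}
In Section~\ref{sec:theory}, we introduce a continuous auxiliary channel and three standard estimates. In Section~\ref{sec:simulation}, we bound its capacity by simulating it with $\BDC_{0.7}$. Finally, in Section~\ref{sec:compare} we compare it with $\BDC_d$ in both directions and deduce the two theorems.

\section{Upper Bound Theory}\label{sec:theory}

From here on, information is measured in nats unless bits are specified. We write $D(\cdot\|\cdot)$ for relative entropy. By Dobrushin's theorem~\cite{Dob67}, $\cC(\BDC_d)=\lim_n\frac1n\max I(X;Y)$, where $X$ ranges over random $n$-bit inputs.

\subsection{An Auxiliary Sampling Channel}

A \emph{coloring} of length $T$ is a step function $x:[0,T]\to\{0,1\}$. The \emph{$b$-mass} of an interval is the measure of its points of color $b$. The \emph{sampling channel} draws a Poisson process of rate $1$ on $[0,T]$, and outputs the word $Y$ formed by the colors of its points, which we call samples. Note that $\E|Y|=T$. Let
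\[
\Gamma=\limsup_{T\to\infty}\frac1T\sup_X I(X;Y)\;,
\]
where $X$ ranges over finitely supported random colorings of length $T$. The Poisson repeat channel with parameter $\lambda$ is the special case in which each input bit colors an interval of length $\lambda$. We will see in Section~\ref{sec:compare} that $\Gamma=\gamma$.

The constants in terms such as $O(1)$ and $O(\log T)$ may depend on fixed parameters, but never on the coloring.

\subsection{Three Estimates}

\begin{lemma}\label{lem:length}
Let $c>\cC(\BDC_d)/(1-d)$. Let $X'$ be a random word of finite expected length, and let $Y'$ be its output from $\BDC_d$. Then
\[
I(X';Y')\le c\E|Y'|+\ln(1+\E|X'|)+O(1)\;.
\]
\end{lemma}
\begin{proof}
Inputs of a fixed length $n$ have mutual information at most $c(1-d)n+O(1)$. Conditioning on $|X'|$ costs at most $H(|X'|)\le1+\ln(1+\E|X'|)$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $X,A,B$ be discrete random variables, and suppose that $W$ determines $X$ and $B$. For every conditional law $Q$,
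\[
I(X;A\mid B)\le\E D\bigl(P_{A\mid W}\,\|\,Q(\cdot\mid B)\bigr)\;.
\]
\end{lemma}
\begin{proof}
The right-hand side equals $I(W;A\mid B)+\E D(P_{A\mid B}\|Q(\cdot\mid B))$.
\end{proof}

Let $\varphi(z)=z\ln z-z+1$. This function is convex, and it is decreasing on $[0,1]$. For $z\le1$ we have $\ln z\le2(z-1)/(z+1)$, and for $z\ge1$ we have $\varphi''(z)\le1$. Hence
\begin{equation}\label{eq:phi}
M\varphi(\mu/M)\le\frac{(\mu-M)^2}{M+\min(\mu,M)}\;.
\end{equation}

\begin{lemma}\label{lem:mixed}
Let $J$ be Poisson with a random mean $S$, where $\E S=\mu>0$ and $|S-\mu|\le\beta$. For every $M>0$,
\[
D(P_J\|\Poi(M))=M\varphi(\mu/M)+\delta,\qquad
0\le\delta\le\frac12\Bigl(\frac{\Var S}{\mu}\Bigr)^2e^{\beta^2/\mu}\;.
\]
\end{lemma}
\begin{proof}
The identity holds with $\delta=D(P_J\|\Poi(\mu))$. This is at most the $\chi^2$-divergence, which, for an independent copy $S'$ of $S$, equals
\[
\E e^{(S-\mu)(S'-\mu)/\mu}-1=\sum_{j\ge2}\frac{(\E(S-\mu)^j)^2}{j!\,\mu^j}\;.
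\]
Now use $|\E(S-\mu)^j|\le\beta^{j-2}\Var S$ and $j!\ge2(j-2)!$.
\end{proof}

\section{Simulating the Sampling Channel with Duplications}\label{sec:simulation}

The goal of this section is the following comparison.

\begin{proposition}\label{prop:main}
If $a>0$ and $a+0.08(1-e^{-a})>\cC(\BDC_{0.7})/0.3$, then $\Gamma\le a+0.0052$.
\end{proposition}

Throughout the section we fix
\[
v=0.23,\qquad s_0=0.095,\qquad m=0.08\;.
\]
In Section~\ref{sub:phases} we split a coloring into random phases, each of which emits only one symbol value, and use them to build the simulation. Section~\ref{sub:cost} bounds the cost of one phase. This cost is significant only for short phases, and Section~\ref{sub:count} shows that no coloring produces too many of them.

\subsection{Phases and Cells}\label{sub:phases}

Fix a coloring $x$, and draw a Poisson process of \emph{candidates} of rate $1/v$. An initial phase of color $1$ begins at time $0$. A phase of color $b$ ends at the first subsequent candidate of color $1-b$, or at time $T$ if there is none. That candidate is the \emph{anchor} of the next phase, whose color is $1-b$. The \emph{size} $\ell$ of a phase of color $b$ is the $b$-mass of its time interval.

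\begin{lemma}\label{lem:phases}
Given the phases, let each phase independently emit $\Ber(v)+\Poi(\ell)$ copies of its color, omitting the Bernoulli term in the initial phase. The concatenation has the law of the output of the sampling channel on $x$.
\end{lemma}
\begin{proof}
Let $\Pi$ contain each candidate independently with probability $v$, and let $\Pi'$ be an independent Poisson process of rate $1$. Keep a point of $\Pi$ if its color differs from that of the phase just before it, that is, if it is an anchor. Keep a point of $\Pi'$ if its color equals that of the current phase. The kept points spell the stated word.

At every time, a predictable rule selects exactly one of two processes of intensity $1$. So the kept points have intensity $1$, and by Watanabe's characterization~\cite[Chapter II]{Bre81} they form a Poisson process of rate $1$.
\end{proof}

Next, we divide each phase into \emph{cells} with independent counts. For an anchored phase of size $\ell$, write
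\[
s=\min(\ell,s_0),\qquad \ell-s=2mj+r,\qquad j\in\{0,1,2,\dots\},\quad 0\le r<2m\;.
\]
The phase consists of the following cells, in this order:
\begin{itemize}
\item an \emph{anchor cell}, with count $\Ber(v)+\Poi(s)$;
\item a \emph{remainder cell}, with count $\Poi(r)$;
\item $j$ \emph{full cells}, each with count $\Poi(2m)$.
\end{itemize}
The initial phase is divided in the same way, with $s=0$ and no anchor cell. A cell is \emph{visible} if its count is positive. The probability $V$ of this event is less than $0.3$ for an anchor cell, since $0.77e^{-0.095}>0.7$. For the other cells it is less than $0.148$.

We group the cells into \emph{blocks}. The anchor and remainder cells of a phase together form its \emph{head}, and each full cell is a block by itself. For a block, let $K$ be the number of visible cells, and let $K+J$ be the total count. The \emph{cost} of the block is
\[
\E D\bigl(P_{J\mid K}\,\|\,\Poi(mK)\bigr)\;.
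\]
The cost of a phase is the sum of the costs of its blocks.

\begin{lemma}\label{lem:simulation}
Let $a$ be as in Proposition~\ref{prop:main}. For every random coloring $X$ of length $T$,
\[
I(X;Y)\le aT+\E[\textup{total cost of the phases}]+O(\log T)\;.
\]
\end{lemma}
\begin{proof}
Form a word $X'$ by writing down the color of each cell independently with probability $V/0.3$. Let $Y'$ be the output of $\BDC_{0.7}$ on $X'$. Given the phases, each cell contributes a symbol to $Y'$ independently with probability $V$, so we may declare exactly these cells visible. Repeat each symbol of $Y'$ according to the law of its cell's count, conditioned to be positive. By Lemma~\ref{lem:phases}, the resulting word is a valid output $Y$ of the sampling channel.

Put $m'=me^{-a}$ and $c=a+m-m'$. Since $X\to X'\to Y'$ is a Markov chain and $\E|X'|\le T/0.3$, Lemma~\ref{lem:length} gives
\[
I(X;Y)\le I(X';Y')+I(X;Y\mid Y')\le c\E|Y'|+I(X;Y\mid Y')+O(\log T)\;.
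\]

Apply Lemma~\ref{lem:dual} with $W$ consisting of $X$, the phases, and the value of $K$ in every block. Let $Q(\cdot\mid Y')$ add $\Poi(m')$ copies to each symbol of $Y'$ independently. Under both $P_{Y\mid W}$ and $Q$, the word $Y$ is the same function of independent variables $J$, one for each block. Under $Q$ these have laws $\Poi(m'K)$. By data processing,
\[
I(X;Y\mid Y')\le\E\sum_{\text{blocks}}D\bigl(P_{J\mid K}\|\Poi(m'K)\bigr)\;.
\]
The log-likelihood ratio of $\Poi(mK)$ to $\Poi(m'K)$ at $J$ is $aJ-(m-m')K$. The last bound therefore equals the expected total cost plus $a\E(|Y|-|Y'|)-(m-m')\E|Y'|$. The terms in $\E|Y'|$ cancel, and $\E|Y|=T$.
\end{proof}

\subsection{The Cost of a Phase}\label{sub:cost}

\begin{lemma}\label{lem:cost}
An anchored phase of size $\ell>0$ costs at most
\[
0.0182e^{-40\ell}+0.00028+0.00017(v+\ell)\;.
\]
The initial phase costs at most $0.00017\ell+O(1)$.
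\end{lemma}

\begin{proof}
We treat the full cells first, and then the heads.

\paragraph{Full cells}
Let $N$ be $\Poi(2m)$ conditioned to be positive. Then
\[
D(P_{N-1}\|\Poi(m))=\ln\frac{m}{\sinh m}+\E\ln\frac{2^{N-1}}{N}<-0.001066+0.001248\;.
\]
A full cell thus costs less than $0.148\cdot0.000183<0.00017\cdot2m$, and all the full cells of a phase cost at most $0.00017\ell$. The head of the initial phase has bounded cost. Since $0.00028+0.00017v>0.000319$, it remains to prove that an anchored head costs at most $0.0182e^{-40\ell}+0.000319$.

In a visible cell, the number of samples after the first is Poisson, with mean equal to the mass remaining after the first sample. In a head, given $K=1$, the variable $J$ is therefore Poisson with a random mean $S$ whose law is proportional to
\begin{equation}\label{eq:nu}
\nu=ve^{s}\delta_s+(1-v)e^t\bigl(\mathbf 1_{[0,s]}(t)+\mathbf 1_{[0,r]}(t)\bigr)\,dt\;.
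\end{equation}
Here $\delta_s$ is a unit mass at $s$. The three terms correspond to a first sample at the anchor, elsewhere in the anchor cell, and in the remainder cell. Below, $\mu$ and $\delta$ are as in Lemma~\ref{lem:mixed}.

\paragraph{Heads with $\ell\le s_0$}
Here $s=\ell$ and $r=0$, and the cost is $V(m\varphi(\mu/m)+\delta)$ with $V\le0.23(1+3.35s)$. We have $S=s$ with probability $v/V$. Otherwise, $S$ has an increasing density on $[0,s]$. Hence
\begin{equation}\label{eq:anchor}
\mu\ge\frac s2\Bigl(1+\frac vV\Bigr)\ge s(1-1.68s)\ge0.84s,\qquad
\Var S\le\Bigl(1-\frac vV\Bigr)\frac{s^2}3\le0.078s^2\;.
\end{equation}
Lemma~\ref{lem:mixed} with $\beta=s$ gives $V\delta<0.00002$. It now suffices to show that
\begin{equation}\label{eq:envelope}
Vm\varphi(\mu/m)\le0.0182e^{-40s}+0.00025\;.
\end{equation}
If $\mu>m$, then $\mu\le s_0$ and \eqref{eq:phi} bound the left-hand side by $0.00043$, while the right-hand side exceeds $0.0006$. If $\mu\le m$, then the left-hand side is at most $e^{3.35s}F(s)$ and the right-hand side equals $e^{3.35s}G(s)$, where
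\[
F(s)=0.0184\,\varphi\bigl(12.5s(1-1.68s)\bigr),\qquad
G(s)=0.0182e^{-43.35s}+0.00025e^{-3.35s}\;.
\]
On $[0,s_0]$ the argument of $\varphi$ is concave, increasing and at most $1$. So $F$ and $G$ are both convex and decreasing. The following values of $F/G$ are rounded up.
\begin{center}\small
\begin{tabular}{||c|cccccccccc||}
\hline
$s$ & .006 & .014 & .022 & .030 & .038 & .046 & .054 & .062 & .070 & .078\\\hline
$F/G$ & .945 & .955 & .974 & .981 & .964 & .911 & .814 & .669 & .484 & .280\\\hline
\end{tabular}
\end{center}
Take two consecutive points of the table, and the tangent to $G$ at their midpoint. With $z=43.35\cdot0.004$, this tangent is at least $e^z(1-z)G>0.983G$ at both points. It thus lies above $F$ at both points, and by convexity it separates $F$ from $G$ between them.

On $[0,0.006]$, the tangent to $G$ at $0$ does the same. Its values at the endpoints are $0.01845$ and more than $0.0137$, whereas $F(0)=0.0184$ and $F(0.006)<0.0135$. On $[0.078,s_0]$, we have $F\le F(0.078)<0.00023<G(s_0)\le G$. This proves \eqref{eq:envelope}.

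\paragraph{Heads with $\ell>s_0$}
Now $s=s_0$. The part of $\nu$ that comes from the anchor cell has total mass $0.329658\ldots$ and first moment $0.027730\ldots$, so its mean lies in $[0.0841,0.0842]$. The part that comes from the remainder cell has mean between $r/2$ and $0.16/(1-e^{-0.16})-1<0.0822$.

First consider $K=1$, which has probability at most $0.36$. We have $\mu\le0.0842$. We also have $\mu\ge0.0769$, because
\[
\int(t-0.0769)\,d\nu\ge0.02773-0.0769\cdot0.32966-0.77\bigl(e^{0.0769}-1.0769\bigr)>0\;.
\]
By \eqref{eq:phi}, $m\varphi(\mu/m)\le0.000111$. Next,
\[
\int(t-0.08)^2d\nu\le ve^{s_0}\,0.015^2+0.77e^{0.16}\cdot\frac{3\cdot0.08^3+0.015^3}{3}<0.0005207\;,
\]
so $\Var S\le0.00158$. Lemma~\ref{lem:mixed} with $\beta=0.0842$ gives $\delta\le0.000232$. The event $K=1$ contributes at most $0.36(0.000111+0.000232)<0.000124$.

Now consider $K=2$, which has probability at most $0.3\min(r,0.148)$. Here $J$ is Poisson with mean $S$, where $S$ is the sum of two independent variables, one from each cell. Thus $0.0841+r/2\le\mu\le0.1664$. If $\mu\le2m$, then \eqref{eq:phi} gives
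\[
\Pr[K=2]\cdot2m\varphi\Bigl(\frac{\mu}{2m}\Bigr)\le\frac{0.3r(0.0759-r/2)^2}{0.2441}
\le\frac{0.3}{0.2441}\cdot\frac8{27}\cdot0.0759^3<0.00016\;.
\]
If $\mu>2m$, then \eqref{eq:phi} bounds the same quantity by $0.00001$.

The variable from the remainder cell has variance at most $e^rr^2/12\le r^2/10$. Together with \eqref{eq:anchor}, this gives
\[
\frac{\Var S}{\mu}\le\frac{0.078s_0^2+r^2/10}{0.0841+r/2}\le0.032\;.
\]
Since $0\le S\le s_0+r\le2\mu$, we may take $\beta=\mu$, and we get $\Pr[K=2]\,\delta<0.000028$.

In total, the head costs less than $0.000124+0.00016+0.000028<0.000319$.
\end{proof}

\subsection{Counting Short Phases}\label{sub:count}

Fix a coloring $x$, and let $\chi_b(t)$ be the indicator of $x(t)=b$. Let $u(t)$ be the probability that the phase at time $t$ has color $0$, and put $y=u(1-u)$. All integrals below are over $[0,T]$.

\begin{lemma}\label{lem:count}
With sums taken over the anchored phases,
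\begin{align*}
v\E\sum1&=2\int y+O(1)\;,\\
v\E\sum e^{-40\ell}&\le0.18225\int y(1-3y)+0.0428\,T+O(1)\;.
\end{align*}
\end{lemma}
\begin{proof}
The color of the current phase is that of the latest candidate, so $vu'=\chi_0-u$. For a fixed polynomial $h$, the function $(\chi_0-u)h(u)$ is therefore the derivative of a bounded function. Hence
\begin{equation}\label{eq:level}
\int\chi_0h(u)=\int u\,h(u)+O(1),\qquad\int\chi_1h(u)=\int(1-u)h(u)+O(1)\;.
\end{equation}
Anchors of colors $1$ and $0$ have mean densities $\chi_1u/v$ and $\chi_0(1-u)/v$, respectively. The first claim follows from \eqref{eq:level}.

Let $w_b(t)=\E e^{-40\ell}$, where $\ell$ is the $b$-mass between $t$ and the next candidate of color $1-b$ (or $T$, if there is none). The candidates after $t$ are independent of those before it, so
\[
v\E\sum e^{-40\ell}=\int\chi_1u\,w_1+\int\chi_0(1-u)\,w_0\;.
\]
Young's inequality gives $uw\le\frac{0.9^3}{4}u^4+\frac{3}{4\cdot0.9}w^{4/3}=0.18225u^4+\frac56w^{4/3}$. We apply it to both integrals. By \eqref{eq:level},
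\[
\int\bigl(\chi_1u^4+\chi_0(1-u)^4\bigr)=\int y\bigl(u^3+(1-u)^3\bigr)+O(1)=\int y(1-3y)+O(1)\;.
\]

Conditioning on an infinitesimal interval after $t$ shows that
\[
w_b'=40\chi_bw_b-\chi_{1-b}(1-w_b)/v\;.
\]
Multiply by $w_b^{1/3}$ and integrate. Since $w^{1/3}(1-w)\le0.4725$ on $[0,1]$, we obtain
\[
\int\chi_bw_b^{4/3}=\frac1{40v}\int\chi_{1-b}w_b^{1/3}(1-w_b)+O(1)\le\frac{0.4725}{9.2}\int\chi_{1-b}+O(1)\;.
\]
Sum over $b$, and note that $\frac56\cdot\frac{0.4725}{9.2}<0.0428$.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Each anchored phase emits $v+\ell$ symbols on average, and the initial phase emits $\ell$. The terms with coefficient $0.00017$ in Lemma~\ref{lem:cost} therefore have expected sum $0.00017\,T$.

Put $\alpha=0.0182\cdot0.18225$. By Lemma~\ref{lem:count}, the other terms have expected sum at most
\[
\frac1v\int\Bigl(0.0182\cdot0.0428+(\alpha+0.00056)y-3\alpha y^2\Bigr)+O(1)\;.
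\]
The integrand is at most $0.00077896+(\alpha+0.00056)^2/(12\alpha)<0.0011566$, and $0.0011566/v<0.00503$. So the expected total cost is at most $0.0052\,T+O(1)$ for every coloring. Lemma~\ref{lem:simulation} completes the proof.
\end{proof}

By Theorem~\ref{thm:pap}, $\cC(\BDC_{0.7})/0.3<0.15372$ nats. For $a=0.14306$ we have $a+0.08(1-e^{-a})>0.15372$. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma\le0.14826\text{ nats}<0.214\text{ bits}\;.
\end{equation}
The proposition applies to any bound at $d=0.7$. For example, Soysal's formally verified coefficient $1/4$~\cite{Soy26} allows $a=0.16137$ and gives $\Gamma<0.241$ bits.

\section{From the Sampling Channel to the BDC}\label{sec:compare}

In this section, $p=1-d$ and $\lambda=\ln(1/d)$. A $\Poi(\lambda)$ variable is then positive with probability $p$, and $0\le\lambda-p\le\lambda^2/2$. We prove each side of Theorem~\ref{thm:second} with $\Gamma$ in place of $\gamma$, and then combine them.

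\subsection{The Upper Comparison}

\begin{lemma}\label{lem:up}
If $d\ge0.98$, then $\cC(\BDC_d)\le\Gamma\lambda+0.276\lambda^2$.
\end{lemma}
\begin{proof}
Let $X$ be a random input of length $L$, and give each bit an independent $\Poi(\lambda)$ count. Let $Y$ repeat each bit according to its count, and let $Y'$ contain one copy of each bit whose count is positive. Then $Y'$ is the output of $\BDC_d$, and $Y$ is an output of the sampling channel with $T=L\lambda$.

The two words have the same sequence of runs, up to their lengths. If $A_b$ lists the lengths of the $b$-runs of $Y'$, then
\begin{equation}\label{eq:chain}
I(X;Y')\le I(X;Y)+I(X;A_1\mid Y)+I(X;A_0\mid Y,A_1)\;.
\end{equation}

The surviving zeros cut the ones of $X$ into groups, which we call \emph{slots}. Consider a slot with $n\ge1$ bits, and put $\ell=n\lambda$. Let $N\sim\Poi(\ell)$ be its total count, and let $K\sim\mathrm{Bin}(n,p)$ be its number of surviving bits. The slots with $N>0$ correspond to the runs of ones.

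Let $Z$ be the law of $\Poi(\lambda)$ conditioned to be positive. Let $\pi_j=\sum_{k\ge0}Z^{*k}(j)$ be the probability that a random walk with steps of law $Z$ visits $j$. We apply Lemma~\ref{lem:dual} to the second term on the right of \eqref{eq:chain}. We let $W$ consist of $X$, the counts of all zeros, and the totals $N$ of all slots. We let $Q$ shorten each run of length $j$ to length $k$ with probability $Z^{*k}(j)/\pi_j$, independently.

Given $K=k$, the law of $N$ is $Z^{*k}$. By Bayes' rule, the slot contributes
\[
\Phi=\E\Bigl[\ln\frac{P_K(K)}{P_N(N)}+\ln\pi_N\Bigr]\;.
\]
The same argument with the colors exchanged applies to the last term of \eqref{eq:chain}, since the corresponding $W$ also determines $A_1$.

We now bound $\Phi$. We have $P_K(k)=e^{-\ell}\binom nk(e^\lambda-1)^k$ and $\binom nk\le\frac{n^k}{k!}e^{-k(k-1)/(2n)}$. Also, $N!/K!\le N^{N-K}$. Hence
\[
\Phi\le np\ln\frac{e^\lambda-1}{\lambda}-\frac{(n-1)p^2}{2}+\E\Bigl[(N-K)\ln\frac N\ell\Bigr]+\E\ln\pi_N\;.
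\]
Since $\ln\frac{e^\lambda-1}\lambda\le\frac\lambda2+\frac{\lambda^2}{24}$, the first two terms total at most $\lambda^2(0.5+0.3\ell)$.

For the third term, let $\Delta=\E(N-K)=n(\lambda-p)\le\ell\lambda/2$. Summing over the bits of the slot gives $\E[(N-K)N]=n\lambda^2+\Delta(n-1)\lambda$. This equals $\Delta\bigl(\ell+\frac{\lambda p}{\lambda-p}\bigr)$, which is at most $\Delta(\ell+2)$ because $p\le2\lambda/(2+\lambda)$. By Jensen's inequality with weights $N-K$, the third term is at most $\frac{\ell\lambda}2\ln(1+2/\ell)$.

For the fourth term, the walk misses any given point with probability at most $\sum_{k\ge1}Z((k,\infty))=\lambda/p-1\le\lambda$. It misses $j\ge1$ whenever it visits $j-1$ and then takes a step larger than $1$. Thus
\[
1-\pi_j\ge(1-\lambda)\Bigl(1-\frac{\lambda}{e^\lambda-1}\Bigr)\ge\frac{(1-\lambda)\lambda}{2+\lambda}\ge0.46\lambda\;,
\]
and $\E\ln\pi_N\le-0.46\lambda(1-e^{-\ell})$.

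The function $\ell\ln(1+2/\ell)-0.92(1-e^{-\ell})$ is concave, because $0.92\,\ell(\ell+2)^2e^{-\ell}\le0.92\cdot32e^{-2}<4$. Its tangent at $\ell=1$ lies below $0.424+0.094\ell$. Consequently,
\[
\Phi\le\lambda(0.212+0.047\ell)+\lambda^2(0.5+0.3\ell)\;.
\]
Over both colors, the values of $\ell$ sum to $L\lambda$, and the expected number of slots is at most $Lp+2\le L\lambda+2$. So the last two terms of \eqref{eq:chain} total at most $L\lambda^2(0.259+0.8\lambda)+O(1)$. Use $\lambda<0.0203$, divide by $L$, and let $L\to\infty$.
\end{proof}

\subsection{The Lower Comparison}

\begin{lemma}\label{lem:down}
If $\lambda\le1/2$, then $\cC(\BDC_d)\ge\Gamma\lambda-\lambda^3\bigl(1.1+\frac14\ln(1/\lambda)\bigr)$.
\end{lemma}
\begin{proof}
Let $X$ be a random coloring of length $T$. Cut the set of points of each color, from left to right, into \emph{pieces} of mass $\lambda$. The mass left over is less than $2\lambda$. The colors and output positions of its samples have entropy $O(\log T)$, so we may disregard these samples.

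In each piece, draw a sequence of independent uniform points and an independent count $N\sim\Poi(\lambda)$. The first $N$ points are the samples of the piece. Call the first point the \emph{representative}, even if $N=0$, and call the other samples \emph{extras}.

Let $X'$ list the colors of all representatives in order of position, and let $Y'$ be the subword of those with $N\ge1$. Then $|X'|\le T/\lambda$, and $Y'$ is the output of $\BDC_d$ on $X'$. Given $Y'$, the list $M$ of the corresponding positive counts is independent of $X$.

Assign to each extra a signed \emph{displacement}, whose sign tells on which side of its representative the extra lies. For an extra of color $1$, the absolute value is the number of zeros of $Y'$ between the two points. For an extra of color $0$, it is the number of samples of color $1$ between them. From $Y'$, $M$ and the list $R$ of displacements, we recover $Y$ by inserting first the extra ones and then the extra zeros. Hence
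\[
I(X;Y)\le I(X';Y')+H(R\mid Y',M)+O(\log T)\;.
\]

Each piece has at most $\lambda^2/2$ extras on average, so the expected number of extras is at most $T\lambda/2$. A given sample lies within the span of at most one piece of the other color. It separates each extra of that piece from its representative with probability at most $1/2$. The expected sum of the absolute displacements is therefore at most $T\lambda^2/4$.

Coding each displacement $z$ with the law $\frac{1-\lambda}{1+\lambda}\lambda^{|z|}$ gives
\[
H(R\mid Y',M)\le\frac{T\lambda}2\ln\frac{1+\lambda}{1-\lambda}+\frac{T\lambda^2}4\ln\frac1\lambda
\le T\lambda^2\Bigl(1.1+\frac14\ln\frac1\lambda\Bigr)\;.
\]
By Lemma~\ref{lem:length}, $I(X';Y')\le(T/\lambda)\,\cC(\BDC_d)+o(T)$. Divide by $T$ and let $T\to\infty$.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Dividing the bounds of Lemmas~\ref{lem:up} and~\ref{lem:down} by $1-d$ and letting $d\to1$ shows that $\Gamma=\gamma$. The two lemmas then give the displayed inequalities, since $0.276$ nats is less than $0.4$ bits.

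As $\lambda=p+p^2/2+O(p^3)$, we obtain, in bits,
\[
\frac\gamma2-o(1)\le\frac{\cC(\BDC_d)-\gamma(1-d)}{(1-d)^2}\le\frac\gamma2+0.4+o(1)\;.
\]
We know that $\gamma>0$ by~\cite{MD06}, so the second term has order exactly $(1-d)^2$. In particular, $\cC(\BDC_d)/(1-d)>\gamma$ for all $d$ close to $1$. Monotonicity~\cite{RD15} extends this to every $d<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first claim is \eqref{eq:Gamma} together with $\Gamma=\gamma$. For $p\le0.02$, we have $\lambda\le p+0.511p^2$ and $\lambda^2\le1.021p^2$. By Theorem~\ref{thm:second}, in bits,
\[
\cC(\BDC_d)\le0.214\lambda+0.4\lambda^2\le0.214p+0.52p^2\;.\qedhere
\]
\end{proof}

\end{document}
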